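\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cS}{\mathcal{S}}

\begin{document}

\title{Gaps in Multiplicative Sidon Sets below the Fourth Root}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{11B75, 11B83, 11M06, 11N36, 05D40}
\keywords{multiplicative Sidon set, short intervals, linear sieve,
large values of Dirichlet polynomials, probabilistic method}

\begin{abstract}
S\'ark\"ozy asked how small the maximal gap of a multiplicative Sidon subset of
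$\{1,\dots,n\}$ can be. Writing $g(n)$ for the optimum, we prove that
$g(n)\ll_\varepsilon n^{13/55+\varepsilon}$ for every $\varepsilon>0$, where
$13/55<0.2364$. A single infinite set achieves this bound for all $n$. The
previous exponents, due to van Doorn and Tang, were $10/33$ unconditionally and
$1/4$ under the Lindel\"of Hypothesis. We also show that
$g(n)\ge\frac{35}{34}\log n$ for large $n$.
\end{abstract}

\maketitle

\section{Introduction}

A set $A$ of positive integers is a \emph{multiplicative Sidon set} if $ab=cd$
with $a,b,c,d\in A$ forces $\{a,b\}=\{c,d\}$. The primes are the basic example,
and Erd\H{o}s~\cite{Erdos1938,Erdos1968} showed that they are close to extremal:
the largest such subset of $[n]:=\{1,\dots,n\}$ has
\begin{equation}\label{eq:erdos}
\pi(n)+\Theta\!\left(\frac{n^{3/4}}{(\log n)^{3/2}}\right)
\end{equation}
elements. We are concerned with how evenly a multiplicative Sidon set can be
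spread out, which is the first part of \cite[Problem~34]{Sarkozy}.

\begin{problem}[S\'ark\"ozy]
Estimate the least possible value of the largest gap in a multiplicative Sidon
subset of $[n]$.
\end{problem}

We use the notation of van Doorn, Monticone and Tang~\cite{DMT}.

\begin{definition}
Call $L\ge0$ admissible for $n$ if some multiplicative Sidon subset of $[n]$
meets all real intervals $[x,x+L]\subseteq[1,n]$. The infimum of the admissible
$L$ is denoted by $g(n)$.
\end{definition}

In \cite{DMT} it was shown that $(1+o(1))\log n\le g(n)\le\sqrt n$, and that
$g(n)\ll_\varepsilon n^{\rho+\varepsilon}$ with
$\rho=(13-\sqrt{69})/10\approx0.469$. The last bound comes from giving each
element a large prime factor of its own. Van Doorn and Tang~\cite{DT} then
lowered the exponent to $10/33\approx0.303$, by taking a prime from most short
intervals and a random integer from each of the others. Under the Lindel\"of
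Hypothesis they obtained the exponent $1/4$.

Our main result passes $1/4$ without any hypothesis.

\begin{theorem}\label{thm:main}
For every $\varepsilon>0$ there is an infinite multiplicative Sidon set
$\{a_1<a_2<\cdots\}$ with $a_{i+1}-a_i\ll_\varepsilon a_i^{13/55+\varepsilon}$.
In particular,
\[
g(n)\ll_\varepsilon n^{13/55+\varepsilon}.
\]
\end{theorem}

The proof has two parts. The first is a random algebraic construction. It
extracts a Sidon set from any set $G$ in which, for every factorisation
$rs\in G$, either one of $r,s$ has very few multiples in $G$, or both have
moderately few. The second part finds a large set $G$ of this kind inside an
\emph{arbitrary} union of short intervals. Mean value estimates, based on the
work of Guth and Maynard~\cite{GM} and of Bourgain~\cite{Bourgain}, deal with all
factorisations except those whose smaller factor lies in a certain range. The
linear sieve then supplies integers with no divisor in that range. No result on
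primes in short intervals is used.

We also improve the lower bound, showing that the maximal gap must exceed the
average gap between primes by a constant factor.

\begin{theorem}\label{thm:lower}
For all sufficiently large $n$ one has $g(n)\ge\frac{35}{34}\log n$.
\end{theorem}

Standard conjectures on prime gaps imply $g(n)=n^{o(1)}$, and we do not prove
this. The following observation indicates the difficulty. If $A\subseteq[n]$ is a
multiplicative Sidon set, then so is the union of its $\sqrt n$-smooth elements
with the primes in $(\sqrt n,n]$. By \eqref{eq:erdos}, $A$ has $O(n^{3/4})$ such
elements. Hence $g(n)<n^\theta$ implies that only $O(n^{3/4})$ disjoint intervals
of length $n^\theta$ in $[1,n]$ can consist of $\sqrt n$-smooth numbers. For
$\theta<1/8$ this is stronger than the bound $n^{1-2\theta+o(1)}$ that the mean
square estimate for primes gives under the Riemann Hypothesis.

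\section{An elementary construction}\label{sec:elem}

For a finite set $G\subseteq\N$, let $\deg_G(d)$ be the number of multiples of
$d$ in $G$.

\begin{definition}
Let $Q\ge1$. The set $G$ is \emph{$Q$-tame} if, whenever $r,s\in\N$ and
$rs\in G$,
\[
\min\{\deg_G(r),\deg_G(s)\}\le Q
\qquad\text{or}\qquad
\max\{\deg_G(r),\deg_G(s)\}\le Q^2.
\]
\end{definition}

Subsets of a $Q$-tame set are $Q$-tame. The first alternative is a relaxation of
the private prime condition of \cite[Lemma~3.1]{DMT}. To exploit the second, we
pull back the parabola in $\F_q^2$, which underlies the Sidon sets of Erd\H{o}s
and Tur\'an~\cite{ET}, along a random homomorphism. Foucaud, Krivelevich and
Perarnau~\cite{FKP} used a similar pullback of an extremal graph to find large
subgraphs without short cycles.

\begin{lemma}\label{lem:criterion}
Let $X\ge1$, and let $G\subseteq(X,2X]$ be a $Q$-tame set whose elements have at
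most $k$ prime factors, counted with multiplicity. Let $C_1,\dots,C_m$ be subsets
of $G$, each of size at least $2^{k+4}Q$. Then some multiplicative Sidon subset
of $G$ meets at least $m/4$ of the sets $C_i$.
\end{lemma}

\begin{proof}
Choose a prime $q$ with $2^{k+3}Q\le q\le2^{k+4}Q$. For each prime $p$ choose
$\varphi(p)\in\F_q^2$ uniformly and independently, and extend $\varphi$ to $\N$
by $\varphi(ab)=\varphi(a)+\varphi(b)$.

Distinct $a,b\in(X,2X]$ are not powers of the same integer. Thus the matrix
formed by their vectors of prime exponents has a non-zero $2\times2$ minor. For
$a,b\in G$ this minor has absolute value at most $k^2<q$, so the two vectors are
linearly independent modulo $q$. It follows that the values $\varphi(a)$,
$a\in G$, are uniformly distributed and pairwise independent.

Call $a\in G$ \emph{selected} if $\varphi(a)$ lies on the parabola
$\{(x,x^2):x\in\F_q\}$. Discard a selected $a$ if there are $b\in G\setminus\{a\}$
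and a common divisor $d$ of $a$ and $b$ such that
\begin{enumerate}[label=(\roman*)]
\item $\deg_G(d)\le Q$ and $b$ is selected, or
\item $\deg_G(d)\le Q^2$ and $\varphi(b)=\varphi(a)$.
\end{enumerate}
Let $A$ be the set of selected elements that are not discarded.

Suppose that $ab=cd$ in $A$ with $a\notin\{c,d\}$. Put $r=\gcd(a,c)$ and $s=a/r$,
so that $r\mid c$ and $s\mid d$. By (i), both $r$ and $s$ have degree greater
than $Q$, so by tameness both have degree at most $Q^2$. Since $q$ is odd, the sum
of two points of the parabola determines the unordered pair. Hence
$\varphi(a)\in\{\varphi(c),\varphi(d)\}$, and $a$ was discarded by (ii). This
contradiction shows that $A$ is a multiplicative Sidon set.

An element of $G$ is selected with probability $1/q$ and has at most $2^k$
divisors. Given that it is selected, it is discarded with probability at most
$2^k(Q/q+Q^2/q^2)\le1/4$. Applying Bonferroni's inequality to $q$ elements of
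$C_i$, we get
\[
\mathbb P(A\cap C_i\ne\varnothing)\ge q\cdot\frac{3}{4q}-\binom q2\frac1{q^2}>\frac14 .
\]
The lemma follows by linearity of expectation.
\end{proof}

\section{Preliminaries}\label{sec:prelim}

In this section and the next, $0<\eta<1$ is fixed, $X$ is a large power of $2$,
and
\[
Y:=X^{1/55},\qquad Q:=Y^{13+\eta},\qquad H:=\lfloor Y^{13+2\eta}\rfloor,\qquad
T:=Y^{42}.
\]
Implied constants may depend on $\eta$. We write $U\lesssim V$ if
$U\ll_\varepsilon X^\varepsilon V$ for every $\varepsilon>0$, and $d\sim D$ if
$D<d\le2D$. An integer is \emph{$z$-rough} if it has no prime factor less than
$z$. All decimal exponents are exact.

\subsection{The linear sieve}

We need the following cases of the linear sieve
\cite[Theorem~11.13 and Section~12.1]{FI}, in which the main terms have been
evaluated by Mertens' theorem.

\begin{lemma}\label{lem:sieve}
Let $(w_m)$ be a finitely supported non-negative sequence, let $M>0$, and write
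$\sum_{d\mid m}w_m=M/d+r_d$. Let $S$ be the sum of $w_m$ over the $z$-rough $m$.
Let $\mathcal R$ be the sum of $|r_d|$ over the squarefree $d\le D$ composed of
primes less than $z$. Then, uniformly as $z\to\infty$,
\begin{align*}
S&\le(2+o(1))\frac{M}{\log D}+\mathcal R&&\text{if }z\le D\le z^3,\\
S&\ge(2\log3-o(1))\frac{M}{\log D}-\mathcal R&&\text{if }D=z^4.
\end{align*}
\end{lemma}

\subsection{Large values of Dirichlet polynomials}

Let $W\subseteq[-T,T]$ be $1$-separated, and let
\[
B(t)=\sum_{m\sim N}b_mm^{-it},\qquad
E(W):=\#\{(t_1,t_2,t_3,t_4)\in W^4:|t_1+t_2-t_3-t_4|\le1\},
\]
where $1\le N\le T$. Trivially $E(W)\ll|W|^3$. If $W\subseteq[-T_0,T_0]$ with
$1\le T_0\le T$, the classical mean value theorem \cite[Theorem~9.4]{IK} gives
\begin{equation}\label{eq:mvt}
\sum_{t\in W}|B(t)|^2\lesssim(T_0+N)\sum_m|b_m|^2.
\end{equation}
We use three results of Guth and Maynard.

\begin{lemma}[\cite{GM}]\label{lem:GM}
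With the notation above, the following hold.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $N\le T^{5/6}$, $|b_m|\le1$, and $|B|\ge V$ on $W$, then
\[
|W|\lesssim N^2V^{-2}+TN^{12/5}V^{-4}.
\]
\item If $(2T)^{3/4}\le N\le T$, $|b_m|\le1$, and $|B|\ge V$ on $W$, then
\[
E(W)\lesssim|W|N^4V^{-4}+T^{1/4}|W|^{21/8}NV^{-2}+|W|^3NV^{-2}.
\]
\item If $T^{6/7}\le N\le T$, then for arbitrary $b_m$ one has
$\sum_{t\in W}|B(t)|^2\lesssim\Lambda\sum_m|b_m|^2$, where
\begin{align*}
\Lambda^3:={}&N^3+N^2|W|^2+TN|W|^{9/5}+T^{1/10}N^2|W|^{37/20}\\
&+T^2|W|^{3/2}+TN|W|^{1/2}E(W)^{1/2}.
\end{align*}
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (a) and (b) follow directly from Theorem~1.1 and Proposition~11.1 of
\cite{GM}.

For (c), split $W$ into $O(T^\varepsilon)$ sets that are
$T^\varepsilon$-separated, and cover $(N,2N]$ by $O(1)$ intervals
$[6N'/5,9N'/5]$ with $N'\asymp N$. It is then enough to bound the largest
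singular value $s_1$ of the smoothed matrix $M_W$ of \cite[Section~4]{GM}.
Lemmas~4.2, 4.4 and~4.5 of that paper give $s_1^6\ll N^3+|S_1|+|S_2|+|S_3|$, where
the $S_i$ are the parts of the cubic trace defined in \cite[Section~5]{GM}. They
do not depend on the $b_m$. Propositions~5.1, 6.1 (with $k=5$) and~10.1 of
\cite{GM} state that $S_1\ll T^{-10}$ and
\begin{align*}
S_2&\lesssim N^2|W|^2+TN|W|^{2-1/5}+N^2|W|^2\bigl(T^{1/2}|W|^{-3/4}\bigr)^{1/5},\\
S_3&\lesssim T^2|W|^{3/2}+TN|W|^{1/2}E(W)^{1/2}.
\end{align*}
Hence $s_1^2\lesssim\Lambda$.
\end{proof}

\subsection{A mean value estimate}

Fix a smooth function $\omega$ that is supported in $[1/3,3]$ and equals $1$ on
$[1/2,2]$. Given $1\le D\le T$, put $K:=X/D$ and
\[
Z(t):=\sum_{m}\omega(m/K)m^{-1/2-it}-\int_0^\infty\omega(x/K)x^{-1/2-it}\,dx .
\]
Let $\widetilde\omega(s)=\int_0^\infty\omega(x)x^{s-1}dx$. We apply Mellin
inversion to the sum and shift the contour. The residue at the pole of $\zeta$
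cancels the integral, so
\[
Z(t)=\frac1{2\pi}\int_{\mathbb R}\widetilde\omega(iy)K^{iy}
\zeta\bigl(\tfrac12+it+iy\bigr)\,dy .
\]
Here $\widetilde\omega(iy)$ decays faster than any power of $|y|$. We use
Bourgain's bound $\zeta(\frac12+it)\ll_\varepsilon(1+|t|)^{13/84+\varepsilon}$
\cite{Bourgain}, and H\"older's inequality with the classical fourth moment bound
$\int_{-2T}^{2T}|\zeta(\frac12+it)|^4dt\lesssim T$. These give
\begin{equation}\label{eq:Z}
\max_{|t|\le T}|Z(t)|^2\lesssim T^{13/42}=Y^{13},\qquad
\sum_{t\in W}|Z(t)|^4\lesssim T
\end{equation}
for every $1$-separated $W\subseteq[-T,T]$.

Part (b) of the next lemma must hold for coefficients with very sparse support,
whereas the energy bound of Guth and Maynard needs bounded coefficients. We
therefore apply their energy bound to $Z^2$ and their singular value bound to
$B$.

\begin{lemma}\label{lem:mean}
Let $B(t)=\sum_{d\sim D}b_dd^{-it}$ and $J:=\int_{-T}^T|Z(t)B(t)|^2dt$.
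\begin{enumerate}[label=\textup{(\alph*)}]
\item If $1\le D\le Y^{35}$ and $|b_d|\le1$, then
$J\lesssim Y^{13}D^2+TD^{6/5}$.
\item If $Y^{37.2}\le D\le Y^{42}$ and $\sum_d|b_d|^2\le1$, then
$J\lesssim Y^{13}D$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a point at which $|ZB|$ is maximal in each unit interval. Points where $|Z|$
or $|B|$ is less than $X^{-10}$ contribute $O(1)$ in total. The others split into
$O(\log^2X)$ sets $W$ that are $1$-separated and on which $|Z|^2\asymp Y^v$ and
$|B|\asymp V$, for some $v$ and $V$. It suffices to bound
$J_W:=Y^v\sum_{t\in W}|B(t)|^2$. By \eqref{eq:Z},
\begin{equation}\label{eq:W}
Y^v\lesssim Y^{13},\qquad|W|\lesssim Y^{42-2v}.
\end{equation}

For (a), note that $Y^{35}=T^{5/6}$. By Lemma~\ref{lem:GM}(a), either
$|W|V^2\lesssim D^2$ or $|W|V^4\lesssim TD^{12/5}$. In the first case
$J_W\lesssim Y^{13}D^2$. In the second case
\[
J_W\ll(|W|Y^{2v})^{1/2}(|W|V^4)^{1/2}\lesssim TD^{6/5}.
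\]

For (b), write $D=Y^\nu$. By \eqref{eq:mvt}, the points with $|t|\le Y$ contribute
$\lesssim Y^{13}D$, and so does all of $W$ if $v\le\nu-29$. We may therefore
assume that $|t|>Y$ on $W$, and that
\begin{equation}\label{eq:nuv}
\nu\ge37.2,\qquad v\ge\nu-29\ge8.2 .
\end{equation}
By Lemma~\ref{lem:GM}(c) with $N=D$, it is enough to prove that
\begin{equation}\label{eq:target}
\Lambda^3\lesssim Y^{3\nu+39-3v}.
\end{equation}
The term $D^3$ is acceptable by \eqref{eq:W}. For the next four terms, the table
gives the exponent of $Y$ obtained from \eqref{eq:W}, and the condition under
which it is at most $3\nu+39-3v$.
\[
\begin{array}{l|l|l}
\text{term}&\text{exponent}&\text{condition}\\\hline
D^2|W|^2&2\nu+84-4v&\nu+v\ge45\\
TD|W|^{9/5}&\nu+117.6-3.6v&2\nu+0.6v\ge78.6\\
T^{1/10}D^2|W|^{37/20}&2\nu+81.9-3.7v&\nu+0.7v\ge42.9\\
T^2|W|^{3/2}&147-3v&\nu\ge36
\end{array}
\]
All four conditions follow from \eqref{eq:nuv}.

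It remains to treat $TD|W|^{1/2}E(W)^{1/2}$. If $\nu\ge39$, then $v\ge10$. The
trivial bound for $E(W)$ gives the exponent $\nu+126-4v$, which is acceptable
because $2\nu+v\ge87$.

Suppose that $\nu<39$, so that $Y^{32}\le K^2\le Y^{35.6}$. For $|t|>Y$ the
integral in the definition of $Z(t)$ is $O(X^{-100})$. Up to a negligible error,
$KZ(t)^2$ is therefore a Dirichlet polynomial supported in $[K^2/9,9K^2]$, with
coefficients $\lesssim1$ by the divisor bound. Split this polynomial into $O(1)$
dyadic pieces. After splitting $W$ into $O(1)$ parts, which we treat separately,
we may assume that one piece has size $\gg KY^v$ throughout $W$. Since
$T^{3/4}=Y^{31.5}$, Lemma~\ref{lem:GM}(b) applies to that piece and gives
\[
E(W)\lesssim|W|K^4Y^{-4v}+T^{1/4}|W|^{21/8}Y^{-2v}+|W|^3Y^{-2v}.
\]
As $K=Y^{55-\nu}$, these three terms contribute to $TD|W|^{1/2}E(W)^{1/2}$ with
exponents
\[
194-\nu-4v,\qquad\nu+123.375-4.625v,\qquad\nu+126-5v.
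\]
They are acceptable if $4\nu+v\ge155$, $2\nu+1.625v\ge84.375$ and $2\nu+2v\ge87$,
respectively. These conditions again follow from \eqref{eq:nuv}, which proves
\eqref{eq:target}.
\end{proof}

\subsection{Multiples in a union of short intervals}

A \emph{block at scale $X$} is an interval $I=(x_I,x_I+H]$ with $x_I=X+iH$ for an
integer $0\le i<\lfloor X/H\rfloor$. Let $\cS$ be any non-empty family of such
blocks. As in work of Heath-Brown~\cite{HB} on gaps between smooth numbers, we
treat the whole family at once. Fix a smooth $\psi:\mathbb R\to[0,1]$ with
support in $(0,1)$ and integral $1/2$, and put
\[
f(x):=\sum_{I\in\cS}\psi\Bigl(\frac{x-x_I}{H}\Bigr),\qquad
M:=\int_{\mathbb R}f(x)\,dx=\tfrac12|\cS|H,
\]
\[
F(d):=\sum_{m\ge1}f(dm),\qquad R(d):=F(d)-\frac Md .
\]
The following estimates are uniform in $\cS$.

\begin{lemma}\label{lem:multiples}
We have $R(d)\ll X^{-10}$ for $d\le Y^{13}$. Moreover,
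\begin{align}
\sum_{d\sim D}|R(d)|^2&\lesssim M\Bigl(\frac XD+D\Bigr)Y^{-13}
&&(1\le D\le Y^{42}),\label{eq:R1}\\
\sum_{d\sim D}|R(d)|^2&\lesssim MY^{13}
&&(Y^{37.2}\le D\le Y^{42}),\label{eq:R2}\\
\Bigl(\sum_{d\sim D}|R(d)|\Bigr)^2&\lesssim M\bigl(Y^{13}D+Y^{42}D^{1/5}\bigr)
&&(1\le D\le Y^{35}).\label{eq:R3}
\end{align}
\end{lemma}

\begin{proof}
Poisson summation gives $R(d)=d^{-1}\sum_{h\ne0}\widehat f(h/d)$, and
$\widehat f(\xi)\ll_jM(H|\xi|)^{-j}$ for every $j\ge0$. This proves the first
assertion. For any small $\varepsilon>0$, it also lets us restrict the sum to
$|h/d|\le X^\varepsilon/H$, with negligible error. In that range another
application of Poisson summation replaces $\widehat f(\xi)$ by
$U(\xi):=\sum_af(a)e^{-2\pi ia\xi}$, again with negligible error.

Write the fractions $h/d$ in lowest terms. Each denominator $m\mid d$ occurs with
at most $2mX^\varepsilon/H$ numerators, which are distinct modulo $m$. By
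Cauchy--Schwarz and the divisor bound,
\[
|R(d)|^2\lesssim X^{-10}+\frac1{d^2}\sum_{m\mid d}\frac mH
\sum_{\substack{h\bmod m\\(h,m)=1}}|U(h/m)|^2 .
\]
Each $m\le2D$ divides $O(D/m)$ integers $d\sim D$. The large sieve inequality
\cite[Chapter~7]{IK} gives
\[
\sum_{m\le2D}\ \sum_{\substack{h\bmod m\\(h,m)=1}}|U(h/m)|^2
\ll(X+D^2)\sum_af(a)^2\ll(X+D^2)M,
\]
and \eqref{eq:R1} follows.

Next let $\widetilde f(t):=\int f(x)x^{-1/2+it}dx$. If $d\sim D$ and $f(dx)\ne0$,
then $\omega(x/K)=1$. Mellin inversion therefore gives
\[
R(d)=\frac1{2\pi}\int_{\mathbb R}\widetilde f(t)Z(t)d^{-1/2-it}\,dt .
\]
Integration by parts shows that $\widetilde f(t)\ll_jX^{1/2}(X/(H|t|))^j$. Since
$X/(HT)\ll Y^{-2\eta}$ and $Z(t)\ll X^{1/2}$, the range $|t|>T$ is negligible.
Also $\int|\widetilde f|^2=2\pi\int f^2\ll M$ by Plancherel's theorem. Hence, for
any $|c_d|\le1$, Cauchy--Schwarz gives
\[
\Bigl|\sum_{d\sim D}c_dR(d)\Bigr|^2\ll1+\frac MD\int_{-T}^T
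\Bigl|Z(t)\sum_{d\sim D}c_d(D/d)^{1/2}d^{-it}\Bigr|^2dt .
\]
Taking the supremum over $\sum|c_d|^2\le1$ and using Lemma~\ref{lem:mean}(b), we
obtain \eqref{eq:R2}. Taking $c_d$ to be the sign of $R(d)$ and using
Lemma~\ref{lem:mean}(a), we obtain \eqref{eq:R3}.
\end{proof}

\section{Proof of the power-saving bound}\label{sec:main}

We keep the notation of Section~\ref{sec:prelim}, and set
\[
\alpha:=17.8,\qquad M=:Y^{\beta+26+\eta/2}.
\]
Thus $\beta$ measures the size of $\cS$. The \emph{weight} of a set of integers is
the sum of $f$ over that set. We first find integers with a suitable
factorisation.

\begin{lemma}\label{lem:shape}
Let $X$ be sufficiently large.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $\beta\le24.2$, then the $Y$-rough integers with no divisor $r$
satisfying $Y^\alpha\le r\le Y^\beta$ have weight $\gg M/\log X$.
\item If $\beta>24.2$, then the $Y^{\eta/16}$-rough integers with a prime factor
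$p\sim Y^{\beta+13}$ have weight $\gg M/(\log X)^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
We begin with (a). If $\beta<\alpha$, the condition on divisors is empty, and it
suffices to apply Lemma~\ref{lem:sieve} with $z=Y$ and $D=Y^4$. Suppose then that
$\alpha\le\beta\le24.2$, and define
\[
\ell:=\begin{cases}
(\beta+39)/2&\text{if }17.8\le\beta\le199/9,\\
5(\beta-16)&\text{if }199/9\le\beta\le23,\\
35&\text{if }23\le\beta\le24.2.
\end{cases}
\]
For $1\le D\le Y^\ell$ we have
\[
\Bigl(\sum_{d\sim D}|R(d)|\Bigr)^2\lesssim MY^{\beta+26}=M^2Y^{-\eta/2}.
\]
In the first range this follows from \eqref{eq:R1} and Cauchy--Schwarz, and in the
other two from \eqref{eq:R3}. Consequently
\begin{equation}\label{eq:level}
\sum_{d\le Y^\ell}|R(d)|\lesssim MY^{-\eta/4}.
\end{equation}
In all three ranges,
\[
\frac12<\frac{17.8}{35}\le\frac\alpha\ell\le\frac\beta\ell\le\frac{199}{275}<\frac34 .
\]

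Put $z:=Y^{\ell/4}\ge Y$. By Lemma~\ref{lem:sieve} and \eqref{eq:level}, the
$z$-rough integers have weight at least $(2\log3-o(1))M/\log Y^\ell$. From them we
remove the multiples of each $z$-rough $r\in[Y^\alpha,Y^\beta]$. Write
$r=Y^{\ell x}$, and apply the upper bound of Lemma~\ref{lem:sieve} to
$w_m=f(rm)$ with $D=Y^\ell/r\in[z,z^2]$. The weight removed on account of $r$ is
at most
\[
\frac{(2+o(1))M}{r(1-x)\log Y^\ell}+\sum_d|R(rd)|,
\]
where $d\le Y^\ell/r$ is composed of primes less than $z$. The product $rd$
determines both $r$ and $d$, so \eqref{eq:level} bounds the sum of all these
remainders.

Since $r<z^3$, each $r$ is a prime or a product of two primes. By Mertens'
theorem, the measure that gives mass $1/r$ to the point $x$ has, on $[1/2,3/4]$,
the limiting density
\[
\frac1x+\frac12\int_{1/4}^{x-1/4}\frac{dy}{y(x-y)}
=\frac{1+\log(4x-1)}x\le\frac{4x-1}x
\]
as $z\to\infty$. Furthermore,
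\[
\int_{\alpha/\ell}^{\beta/\ell}\frac{4x-1}{x(1-x)}\,dx=\log\Phi(\beta),
\qquad\text{where}\qquad
\Phi(\beta):=\frac\alpha\beta\Bigl(\frac{\ell-\alpha}{\ell-\beta}\Bigr)^3 .
\]
Uniformly in $\beta$, the remaining weight is therefore at least
\[
\frac{2M}{\log Y^\ell}\bigl(\log3-\log\Phi(\beta)-o(1)\bigr).
\]
In the first and third ranges the interval of integration grows with $\beta$, so
$\Phi$ increases. In the second range $\Phi$ decreases, because both
$\alpha/\beta$ and $(5\beta-97.8)/(4\beta-80)$ do. Finally,
\[
\Phi(199/9)=\frac{801}{995}\Bigl(\frac{287}{190}\Bigr)^3<2.78,\qquad
\Phi(24.2)=\frac{89}{121}\Bigl(\frac{43}{27}\Bigr)^3<2.98 .
\]
Thus $\Phi<2.98$ throughout, and (a) follows.

For (b), put $P:=Y^{\beta+13}$. As $M\le X$, we have
$Y^{37.2}<P\le Y^{42-\eta/2}$. We sift the sequence $w_m:=\sum_{p\sim P}f(pm)$,
where $p$ runs over primes. It satisfies
\[
\sum_{d\mid m}w_m=\frac{M'}d+\sum_{p\sim P}R(pd),\qquad
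M':=M\sum_{p\sim P}\frac1p\asymp\frac M{\log X}.
\]
The products $pd$ with $p\sim P$ and $d\le Y^{\eta/4}$ are distinct and lie in
$(Y^{37.2},Y^{42}]$. By \eqref{eq:R2} and Cauchy--Schwarz,
\[
\sum_{d\le Y^{\eta/4}}\sum_{p\sim P}|R(pd)|
\lesssim\bigl(PY^{\eta/4}\cdot MY^{13}\bigr)^{1/2}=MY^{-\eta/8}.
\]
Lemma~\ref{lem:sieve} with $z=Y^{\eta/16}$ now shows that the sum of $w_m$ over
the $z$-rough $m$ is $\gg M/(\log X)^2$. Since $P^2>2X$, no integer $pm\le2X$ is
counted twice. This proves (b).
\end{proof}

\begin{lemma}\label{lem:tame}
Let $c:=\eta/880$ and let $X$ be sufficiently large. For every non-empty family
$\cS$ of blocks at scale $X$, the union of $\cS$ contains a $Q$-tame set $G$ of
$X^c$-rough integers with $|G|\ge|\cS|H/(\log X)^3$.
\end{lemma}

\begin{proof}
Call an integer $d$ \emph{heavy} if it violates one of the inequalities
\begin{align}
F(d)&\le\max\{2M/d,\;Y^{25}\}&&\text{if }Y^{17.8}\le d\le2Y^{37.2},\label{eq:light1}\\
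F(d)&\le\max\{2M/d,\;Y^{13+\eta/2}\}&&\text{if }d>Y^{37.2}.\label{eq:light2}
\end{align}
No $d>2Y^{42}$ is heavy, since then $F(d)\le2X/d<Y^{13}$. If
$F(d)>\max\{2M/d,\lambda\}$ with $\lambda>0$, then $F(d)\le2R(d)$, and so
$F(d)\le4R(d)^2/\lambda$. Using \eqref{eq:R1} for \eqref{eq:light1} and
\eqref{eq:R2} for \eqref{eq:light2}, we find that
\[
\sum_{d\text{ heavy}}F(d)\lesssim\frac{MY^{24.2}}{Y^{25}}
+\frac{MY^{13}}{Y^{13+\eta/2}}\ll MY^{-\eta/2}.
\]
This bounds the weight of the integers that have a heavy divisor. The integers $a$
with $f(a)<(\log X)^{-3}$ have weight at most $2M/(\log X)^3$.

Remove both kinds of integers from the set provided by Lemma~\ref{lem:shape}, and
call the result $G$. Its elements are $X^c$-rough, since $X^c=Y^{\eta/16}$. Its
weight is $\gg M/(\log X)^2$, which gives the stated bound for $|G|$. Moreover
$\deg_G(d)\le(\log X)^3F(d)$ for every $d$.

To check tameness, let $rs\in G$ with $r\le s$. Suppose first that
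$\beta\le24.2$. If $r<Y^{17.8}$, then $s>Y^{37.2}$, and \eqref{eq:light2} gives
$F(s)\le2Y^{13+\eta/2}$. Hence $\deg_G(s)\le Q$. If $r\ge Y^{17.8}$, then the
choice of $G$ forces $r>Y^\beta$, and also $s\le2Y^{37.2}$. Now
\eqref{eq:light1} gives $F(r),F(s)\le2Y^{26+\eta/2}$, so both degrees are at most
$Q^2$.

If $\beta>24.2$, then one of $r,s$ is divisible by a prime $p\sim Y^{\beta+13}$.
By \eqref{eq:light2} we have $F(p)\le2Y^{13+\eta/2}$, so that factor has degree at
most $\deg_G(p)\le Q$.
\end{proof}

It remains to pass from many blocks to all blocks. As in \cite{DT}, different
parts of the Sidon set will be built from disjoint sets of primes.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose $0<\eta<\min\{1,\varepsilon\}$, let $c$ be as in Lemma~\ref{lem:tame}, and
put $k:=\lceil2/c\rceil$. An $X^c$-rough integer up to $2X$ has at most $k$ prime
factors. We consider all scales $X=2^j$ with $j\ge j_0$, where $j_0$ is large.

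In Lemma~\ref{lem:tame}, at least $|\cS|/(2\log^3X)$ of the blocks contain at
least $H/(2\log^3X)$ elements of $G$. Start with all blocks at scale $X$, remove
those with this property, and apply the lemma again to the remaining ones. This
process stops after $O(\log^4X)$ steps. It partitions the blocks into families
$\cS_{j,i}$ with $i\le j^5$, and provides $Q$-tame sets $G_{j,i}$ of $X^c$-rough
integers such that
\[
|G_{j,i}\cap I|\ge Hj^{-4}\qquad\text{for all }I\in\cS_{j,i}.
\]

Colour all primes independently, using the colour $(j,i,l)\in\N^3$ with
probability $\zeta(2)^{-3}(jil)^{-2}$. For $j\ge j_0$, $i\le j^5$ and $l\le3j$
this probability is at least $j^{-15}$. Let $G_{j,i,l}$ consist of the elements of
$G_{j,i}$ all of whose prime factors have colour $(j,i,l)$. For $I\in\cS_{j,i}$,
the random variable $N:=|G_{j,i,l}\cap I|$ has mean at least $Hj^{-15k-4}$.

Changing the colour of a prime $p$ changes $N$ by at most the number $c_p$ of
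multiples of $p$ in $G_{j,i}\cap I$. We have $c_p\le2HX^{-c}$ and
$\sum_pc_p\le kH$, so $\sum_pc_p^2\le2kH^2X^{-c}$. The bounded differences
inequality \cite{McD} states that
$\mathbb P(N\le\mathbb EN-y)\le\exp(-2y^2/\sum_pc_p^2)$ for $y>0$. Hence
\[
\mathbb P\bigl(N\le\tfrac12Hj^{-15k-4}\bigr)
\le\exp\Bigl(-\frac{2^{cj}}{4kj^{30k+8}}\Bigr).
\]
There are at most $3j2^j$ pairs $(I,l)$ at scale $2^j$, so the sum of these
probabilities over all scales is less than $1$ if $j_0$ is large. Since
$H/Q\gg Y^\eta$, we can fix a colouring for which
\[
|G_{j,i,l}\cap I|\ge2^{k+4}Q
\qquad\text{for all }j\ge j_0,\ I\in\cS_{j,i}\text{ and }l\le3j.
\]

For each $(j,i)$, apply Lemma~\ref{lem:criterion} successively for
$l=1,\dots,3j$. At step $l$ it gives a multiplicative Sidon set
$A_{j,i,l}\subseteq G_{j,i,l}$ that meets at least a quarter of the blocks of
$\cS_{j,i}$ not met so far. As $(3/4)^{3j}2^j<1$, every block is eventually met.

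Let $A$ be the union of all the sets $A_{j,i,l}$. Each element of $A$ has a
well-defined colour, namely that of its prime factors. Suppose that $a_1a_2=a_3a_4$
in $A$. If $a_1$ and $a_2$ have the same colour, then all four elements lie in one
set $A_{j,i,l}$, so $\{a_1,a_2\}=\{a_3,a_4\}$. Otherwise $a_3$ and $a_4$ carry the
two colours of $a_1$ and $a_2$, and unique factorisation gives the same
conclusion. Thus $A$ is a multiplicative Sidon set.

The blocks at scale $X$ cover $(X,2X]$ except for a final interval of length less
than $H$, and $A$ meets every block at every scale $X\ge2^{j_0}$. The gap
following $a\in A$ is therefore $O(a^{(13+2\eta)/55})$. Intersecting $A$ with
$[n]$ gives the bound for $g(n)$.
\end{proof}

\section{Proof of the lower bound}\label{sec:lower}

We use the sieve bound \cite[Theorem~3.11]{HR}: uniformly for even $h>0$,
\begin{equation}\label{eq:pairs}
\#\{p\le n:p+h\text{ is prime}\}\le(4+o(1))\,\mathfrak S(h)\frac n{(\log n)^2},
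\end{equation}
where
$\mathfrak S(h)=2\prod_{p>2}\bigl(1-(p-1)^{-2}\bigr)\prod_{2<p\mid h}\frac{p-1}{p-2}$.
It is classical that the sum of $\mathfrak S(h)$ over the even $h\le x$ is
$(1+o(1))x$.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Put $L:=\frac{35}{34}\log n$, and suppose that $g(n)<L$ for arbitrarily large $n$.
Take a multiplicative Sidon set $A\subseteq[n]$ that meets every interval of
length $L$ in $[1,n]$. A prime in $(n/2,n]$ divides no other integer in $[n]$, so
we may add all such primes to $A$.

For consecutive elements $a<a'$ of $A$, call $L-(a'-a)$ the \emph{slack} of the
pair. Every slack is non-negative. By \eqref{eq:erdos} we have
$|A|\le(1+o(1))n/\log n$, so the total slack is at most
\[
L|A|-n+O(L)\le\Bigl(\frac1{34}+o(1)\Bigr)n .
\]

Let $\mu:=17/35$. The set $A$ has at least $(\mu-o(1))n/\log n$ elements up to
$n/2$, and it contains $(\frac12+o(1))n/\log n$ primes in $(n/2,n]$. It therefore
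has at most $(\frac12-\mu+o(1))n/\log n$ other elements in $(n/2,n]$. Hence at
least $(\mu-o(1))n/\log n$ pairs of consecutive primes in $(n/2,n]$ are also
consecutive in $A$. For fixed $0<y<1$, summing \eqref{eq:pairs} over
$L-y\log n\le h\le L$ shows that at most $(4y+o(1))n/\log n$ of these pairs have
slack at most $y\log n$. The total slack is thus at least
\[
\Bigl(\int_0^{\mu/4}(\mu-4y)\,dy-o(1)\Bigr)n=\Bigl(\frac{289}{9800}-o(1)\Bigr)n .
\]
This is a contradiction, since $289\cdot34=9826>9800$.
\end{proof}

\end{document}
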